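\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\R{\mathbb{R}}
\def\m{\mathfrak m}
\def\D{\mathcal D}
\def\G{\mathcal G}

\title[The Penrose inequality with positive cosmological constant]{The Spacetime Penrose Inequality with Positive Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp Penrose inequality with positive cosmological constant for initial data sets $(M^3,g,k)$, without any symmetry or slicing condition. The main step is to show that the region outside the apparent horizons carries a metric which is larger than $g$ and whose scalar curvature is pointwise at least $2(\mu-|J|)-\varepsilon$. We also obtain a sharp criterion for the existence of apparent horizons.
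\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality is due to G.~Huisken and T.~Ilmanen \cite{HI}, who used the monotonicity of the Hawking mass under inverse mean curvature flow (IMCF), and to H.~Bray \cite{Bray}.
For $k\ne0$, H.~Bray and M.~Khuri \cite{BK} and S.~Hirsch \cite{Hirsch} proposed coupled PDE systems. Hirsch's system compares the Hawking masses of the two boundary components of an annulus, provided it has a suitable solution.
Proofs of the spacetime Penrose inequality for cosmological constant $\Lambda=0$ and $\Lambda<0$ were recently posted by OpenAI \cite{OAI1,OAI3}.
In this paper we treat $\Lambda>0$. Here the static region ends at a cosmological horizon, and the mass is read off from the size of that horizon.

\begin{theorem}\label{T:Penrose}
Let $(M^3,g,k)$ be an exterior region\footnote{See Definition \ref{D:exterior}. The inner boundary $\partial_-M$ is an outermost apparent horizon, and the outer boundary $\partial_+M$ is untrapped or a cosmological apparent horizon.} which is either an annulus $S^2\times[0,1]$ with boundary spheres $\partial_\pm M$, or a ball with boundary $\partial_+M$. Suppose that $\mu-|J|\ge\Lambda>0$, where
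\begin{align*}
\mu=\tfrac12\left(R+(\tr_gk)^2-|k|^2\right),\qquad J=\div(k-(\tr_gk)g).
\end{align*}
Then
\begin{align}\label{eq:Penrose}
h\left(A+\sqrt{A\,|\partial_+M|}+|\partial_+M|\right)\le\frac{12\pi}\Lambda .
\end{align}
Here $A$ is the infimum of the areas of closed surfaces homologous to $\partial_-M$, and
\begin{align*}
h=\inf\left\{\frac{|\Gamma|}{|S|}\;:\;S\subset\partial_+M,\ \ 0<|S|\le\tfrac12|\partial_+M|,\ \ \Gamma\subset M,\ \ \partial\Gamma=\partial S\right\}\le1 .
\end{align*}
\end{theorem}

In both infima, surfaces are rectifiable chains mod $2$. For a ball, $A=0$.
The static slices of Schwarzschild--de Sitter have $h=1$ and give equality in \eqref{eq:Penrose} for every value of the mass, and so do many slices with $k\ne0$. These slices are limits of exterior regions, see Section \ref{SS:SdS}.

To recognize \eqref{eq:Penrose} as a Penrose inequality, recall that in the presence of $\Lambda$ a marginally trapped surface of area $a$ has Hawking mass
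\begin{align*}
\m(a)=\sqrt{\frac a{16\pi}}\left(1-\frac{\Lambda a}{12\pi}\right).
\end{align*}
If $A<|\partial_+M|$, then \eqref{eq:Penrose} is equivalent to $\m(hA)\le\m(h|\partial_+M|)$.
As for $\Lambda=0$ \cite{BenDov}, the black hole is measured by its minimal area enclosure. The factor $h$, which is J.~Escobar's isoperimetric constant \cite{Escobar}, is the corresponding correction at the outer boundary. It cannot be omitted, since long thin convex domains in $S^2\times\R$ have arbitrarily large boundary area.

\subsection{Statement of results}

We write $\theta_\pm=H\pm\tr_\Sigma k$ for the null expansions. Let $(M^n,g,k)$ be smooth, compact and connected, with $\partial M=\partial_-M\sqcup\partial_+M$ and $\partial_+M\neq\emptyset$. The normal of $\partial_+M$ points out of $M$. A closed hypersurface $\Sigma\subset M\setminus\partial_+M$ is \emph{enclosing} if $\Sigma\cup\partial_+M$ is the full boundary of a compact domain in $M$, and its normal points into this domain. In particular $\partial_-M$, which may be empty, is enclosing.

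\begin{definition}\label{D:exterior}
We call $(M,g,k)$ an exterior region if
\begin{enumerate}
\item[(i)] $\theta_+>0$ and $\theta_-\ge0$ on $\partial_+M$,
\item[(ii)] $\theta_+=0$ on $\partial_-M$, and no other enclosing hypersurface has $\theta_+\le0$,
\item[(iii)] no non-empty compact domain in the interior of $M$ has $\theta_-<0$ on its boundary, with respect to the outward normal.
\end{enumerate}
\end{definition}

Theorem \ref{T:Penrose} rests on the following reduction to the time-symmetric case, which requires no energy condition.

\begin{theorem}\label{T:reduction}
Let $(M^n,g,k)$, $3\le n\le7$, be an exterior region and let $\varepsilon>0$. Then there is a smooth metric $\tilde g$ on $M$ with
\begin{align*}
\tilde g\ge g\qquad\text{and}\qquad R_{\tilde g}\ge2(\mu-|J|)-\varepsilon\qquad\text{at every point of }M.
\end{align*}
All of $\partial M$ is strictly mean convex for $\tilde g$, and $H_{\tilde g}\ge\sqrt{\theta_+\theta_-}-\varepsilon$ on $\partial_+M$.
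\end{theorem}

Thus upper bounds on lengths or areas which follow from a scalar curvature lower bound and mean convexity pass to exterior regions, with no loss in the constant. The case of a ball in Theorem \ref{T:Penrose} gives a sharp area version of the black hole existence theorem of R.~Schoen and S.-T.~Yau \cite{SY83}.

\begin{corollary}\label{C:existence}
Let $(M^3,g,k)$ be a ball with $\theta_\pm>0$ on $\partial M$ and $\mu-|J|\ge\Lambda>0$. If $h|\partial M|>12\pi/\Lambda$, then $M$ contains a closed surface with $\theta_+=0$ or $\theta_-=0$. The constant $12\pi$ is optimal.
\end{corollary}

Area bounds of this kind go back to W.~Boucher, G.~Gibbons and G.~Horowitz \cite{BGH} for static vacuum spacetimes, see also \cite{BM}. Bounds for event horizons, under assumptions on the future of the spacetime, were obtained in \cite{MKNI}. For $k=0$ there are sharp bounds for isoperimetric and min-max surfaces by M.~Eichmair \cite{EichmairIso} and by F.~Marques and A.~Neves \cite{MN}, and a Penrose-type inequality for a different notion of mass by V.~Agostiniani, S.~Borghini and L.~Mazzieri \cite{ABM}. We know of no earlier sharp inequality between the two horizons for general $k$. We do not classify the case of equality in \eqref{eq:Penrose}, and we treat only one black hole.

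The closest antecedent of Theorem \ref{T:reduction} is \cite{OAI1,OAI2}, where asymptotically flat data are deformed to an almost larger metric with $R\ge0$; see also \cite{BDKS}. We owe to \cite{OAI1} the basic design of the deformation: a warping factor tied exponentially to the conformal factor, the modified trace in Jang's equation, the lower bound for the conformal factor, and the use of exponentially small terms against polynomial constants. For $R\ge0$ the conformal factor may be large, whereas a positive lower bound survives only if it is close to $1$. Our source terms and boundary conditions are chosen to achieve this. No result of \cite{OAI1,OAI2,OAI3} is used below.

\subsection{Organization of the paper}
Section \ref{S:Motivation} introduces the PDE system, and Section \ref{S:identity} proves the divergence identity behind it. In Section \ref{S:Penrose} we deduce Theorem \ref{T:Penrose} and Corollary \ref{C:existence} from Theorem \ref{T:reduction}. In Section \ref{S:PDE} we solve the system and prove Theorem \ref{T:reduction}.

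\section{Motivating the PDE system}\label{S:Motivation}

Fix $p\ge2$. Derivatives, norms and integrals refer to $g$ unless indicated otherwise. Given functions $f$ and $\tau$, we set
\begin{gather*}
\phi=e^{p\tau},\quad X=\phi\nabla f,\quad W=\sqrt{1+|X|^2},\quad v=\frac XW,\quad N=\phi W,\quad Z=\tau+\log W,\\
\bar g=g+\phi^2df^2,\qquad \hat g=e^{\frac{2\tau}{n-1}}\bar g .
\end{gather*}
So $\bar g$ is the warped Jang metric of \cite{BK}, and $\hat g\ge g$ whenever $\tau\ge0$. Moreover, let
\begin{gather*}
L=\frac{\phi\nabla^2f}W,\quad \omega=1+p|v|^2,\quad \chi=\frac1{\omega W^2},\quad B=g^{-1}-\frac{1+p}\omega\,v\otimes v,\\
V=B\left(dZ-k(v,\cdot)\right),\qquad \D=\left(1+|\nabla\tau|_B^2+B^{ij}g^{lm}L_{il}L_{jm}\right)^{1/2}.
\end{gather*}
Let $e=v/|v|$, or any unit vector where $v=0$, and let $\perp$ indicate components orthogonal to $e$. The tensor $B$ has eigenvalue $1$ on $e^\perp$ and eigenvalue $\chi$ on $e$. Note that
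\begin{align}\label{eq:dZ}
d\log W=L(v,\cdot)+p|v|^2d\tau,\qquad dZ=L(v,\cdot)+\omega\,d\tau .
\end{align}
With $\eta=p^{-8}$, our system is
\begin{align}\label{system}
\begin{split}
B^{ij}(L_{ij}-k_{ij})&=\eta f,\\
\div(NV)&=\tfrac1pN\D+\tfrac\eta2|X|^2-\eta^{-2}.
\end{split}
\end{align}
On the boundary, with outward normal $\nu$, we prescribe locally constant values for $f$ and require
\begin{align}\label{flux}
N\langle V,\nu\rangle=\eta^{-2}+\sqrt\eta\,\phi .
\end{align}

The first equation is a Jang equation with the capillary term of \cite{SY81}. The terms $\eta^{-2}$ will force $\tau>0$. The term $\frac1pN\D$ costs almost no scalar curvature, yet after integration it bounds $\int e^{p\tau}$ by a power of $p$. Hence $\tau\le\varepsilon$ outside a set of exponentially small volume, and the error on this set can be removed by a second conformal change. Since $\D$ grows only linearly in $\nabla^2f$ and $\nabla Z$, regularity follows from a short blow-up argument.

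\section{Proof of the divergence identity}\label{S:identity}

The following is a variant of the identities in \cite{BK,OAI1}.

\begin{proposition}\label{P:identity}
Let $f,\tau$ be smooth and put $F=B^{ij}(L_{ij}-k_{ij})$. Then
\begin{align}\label{eq:identity}
\tfrac12e^{\frac{2\tau}{n-1}}R_{\hat g}=\mu-J(v)+F\tr_gk+v(F)+\G-N^{-1}\div(NV),
\end{align}
where $\G\ge0$ and $\D^2\le C(1+p\G)$, with $C$ depending only on $n$ and $\sup|k|$. On a boundary component $\Sigma$ where $f$ is constant, the outward mean curvatures satisfy
\begin{align}\label{eq:boundary}
e^{\frac\tau{n-1}}H_{\hat g}=\frac{H+\partial_\nu\tau}W=Q+W\langle V,\nu\rangle,\qquad Q:=WH-\langle X,\nu\rangle(\tr_\Sigma k+F).
\end{align}
\end{proposition}

\begin{proof}
In the static spacetime $-\phi^2dt^2+\bar g$, the graph $t=f$ has induced metric $g$. If $\mathbf n$ is its future unit normal, then $\partial_t=N(\mathbf n-v)$. By the Killing equation, its second fundamental form is
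\begin{align*}
\bar k=N^{-1}\operatorname{sym}\nabla(Nv)=L+p\,(d\tau\otimes v+v\otimes d\tau).
\end{align*}
The Einstein tensor of a static metric satisfies $G(\partial_t,\cdot)=-\frac12R_{\bar g}\langle\partial_t,\cdot\rangle$. Evaluating on $\mathbf n$ gives $\frac12R_{\bar g}=\bar\mu-\bar J(v)$, where $\bar\mu,\bar J$ are the densities of $(g,\bar k)$. Put $\sigma=\bar k-k$ and $\pi=\sigma-(\tr\sigma)g$. Then
\begin{align*}
\bar\mu=\mu+\tfrac12\left(|\sigma|^2-(\tr\sigma)^2\right)-\langle\pi,\bar k\rangle,\qquad
\bar J(v)=J(v)+N^{-1}\div(N\pi(v))-\langle\pi,\bar k\rangle .
\end{align*}
Let $c=\frac{n-2}{2(n-1)}<\frac12$. We have $\frac12e^{\frac{2\tau}{n-1}}R_{\hat g}=\frac12R_{\bar g}-\Delta_{\bar g}\tau-c|d\tau|_{\bar g}^2$ and $\Delta_{\bar g}\tau=N^{-1}\div(N\bar g^{-1}d\tau)-p|d\tau|^2_{\bar g}$. Therefore
\begin{align}\label{eq:general}
\tfrac12e^{\frac{2\tau}{n-1}}R_{\hat g}=\mu-J(v)+\tfrac12\left(|\sigma|^2-(\tr\sigma)^2\right)+(p-c)|d\tau|_{\bar g}^2-N^{-1}\div\left(N(\pi(v)+\bar g^{-1}d\tau)\right).
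\end{align}
Write $x=(L-k)(e,e)$, $y=e(\tau)$ and $T=\tr_{e^\perp}\sigma$. Then $T=F-\chi x$ and $\sigma(e,e)=x+2p|v|y$. We claim that
\begin{align}\label{eq:V}
V=\pi(v)+\bar g^{-1}d\tau+Fv .
\end{align}
Indeed, by \eqref{eq:dZ} both sides have component $(L-k)(v,\cdot)^\perp+\omega\nabla^\perp\tau$ orthogonal to $e$, and component $\chi(|v|x+\omega y)$ along $e$. We insert \eqref{eq:V} into \eqref{eq:general} and use $\div(Nv)=N(\tr\sigma+\tr k)$. This gives \eqref{eq:identity} with
\begin{align*}
\G&=\tfrac12|\sigma^\circ|^2+|\sigma(e,\cdot)^\perp|^2+(p-c)|\nabla^\perp\tau|^2+q+(1-c)F^2-\tfrac1{n-1}F\chi x,\\
q&=\chi\left[(1-c\chi)x^2+2p|v|xy+(p-c)\omega y^2\right],
\end{align*}
where $\sigma^\circ$ is the trace-free part of $\sigma|_{e^\perp}$. The form in brackets has determinant
\begin{align*}
(p-c)(1-c)-c^2|v|^2\ge\tfrac13(p-c).
\end{align*}
Hence $q\ge\frac12\chi y^2$ and $q\ge\frac{\chi x^2}{3\omega}\ge\frac13(\chi x)^2$. Since $\frac12|F\chi x|\le\frac16(\chi x)^2+\frac38F^2$, we obtain
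\begin{align*}
\G\ge\tfrac12|\sigma^\circ|^2+|\sigma(e,\cdot)^\perp|^2+(p-c)|\nabla^\perp\tau|^2+\tfrac12q+\tfrac18F^2 .
\end{align*}
So $C\G$ bounds $|\nabla\tau|_B^2$, $|\sigma^\circ|^2$ and $T^2$, while $Cp\G$ bounds $\chi x^2$ and the square of $(L-k)(e,\cdot)^\perp=\sigma(e,\cdot)^\perp-p|v|\nabla^\perp\tau$. This proves the estimate for $\D$.

On $\Sigma$ the unit normal of $\bar g$ is $\nu/W$ and $H_{\bar g}=H/W$, which gives the first equality in \eqref{eq:boundary}. Taking $e=\pm\nu$, we have $T=\langle v,\nu\rangle H-\tr_\Sigma k$, and \eqref{eq:V} yields $\langle V,\nu\rangle=\langle v,\nu\rangle(F-T)+W^{-2}\partial_\nu\tau$. The second equality follows.
\end{proof}

For a solution of \eqref{system} we have $v(F)=\eta|X|^2/N$. Since $\frac1p\D\le\G+\frac Cp$, it follows that
\begin{align}\label{eq:R lower}
\tfrac12e^{\frac{2\tau}{n-1}}R_{\hat g}\ge\mu-|J|-|F\tr_gk|-\frac Cp+\frac{\frac\eta2|X|^2+\eta^{-2}}N .
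\end{align}

\section{The Penrose inequality}\label{S:Penrose}

\subsection{Hawking mass monotonicity under a constraint}

On a doubled static region, weak IMCF would jump across the cosmological horizon at once. We therefore allow only jumps which cover at most half of a fixed measure.

Let $Y$ be a complete, simply connected Riemannian $3$-manifold with cocompact isometry group and $R\ge2\Lambda>0$. For $\Sigma\subset Y$ let
\begin{align*}
\m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac1{16\pi}\int_\Sigma H^2-\frac{\Lambda|\Sigma|}{12\pi}\right).
\end{align*}
Suppose that $\lambda$ is a compactly supported probability measure with bounded density, and that for some $A_1>0$ all sets of finite perimeter satisfy
\begin{align}\label{eq:Cheeger}
|\partial E|\ge2A_1\min\{\lambda(E),1-\lambda(E)\}.
\end{align}
Put $a(E)=\inf\{|\partial G|:G\supset E,\ \lambda(G)\le\frac12\}$. A non-empty connected open set is \emph{regular} if its boundary is compact and $C^{1,\alpha}$ with bounded weak mean curvature, hence of class $W^{2,2}$. A \emph{hull} is a regular set with $\lambda(E)\le\frac12$ and $|\partial E|=a(E)<A_1$.

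\begin{lemma}\label{L:hull}
The boundary of a hull is connected. If $E$ is regular and $a(E)<A_1$, then $a(E)$ is attained. Every minimizer $G$ is a hull with $\int_{\partial G}H^2\le\int_{\partial E}H^2$, and $\partial G$ is $C^{1,1}$ if $\partial E$ is smooth.
\end{lemma}

\begin{proof}
Let $U_i$ be the components of the complement of a hull $E$. If $\lambda(U_i)\le\frac12$ for all $i$, then \eqref{eq:Cheeger} gives $|\partial E|\ge2A_1\sum\lambda(U_i)\ge A_1$, which is false. So one component has measure greater than $\frac12$. There is no other, since adding it to $E$ would decrease the perimeter. As $E$ and its complement are connected and $Y$ is simply connected, $\partial E$ is connected.

A minimizer $G$ exists by compactness in $L^1_{loc}$. By \eqref{eq:Cheeger} we have $\lambda(G)<\frac12$, so in small balls $G$ solves the usual obstacle problem. It is therefore an almost minimizer with bounded mean curvature, and is $C^{1,\alpha}$, or $C^{1,1}$ for a smooth obstacle \cite[Theorem 1.3]{HI}. Its boundary is compact by the density estimates. Its mean curvature vanishes off $\partial E$ and equals that of $\partial E$ almost everywhere on the contact set. Finally, $G$ is connected, because a component missing $E$ could be discarded.
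\end{proof}

We recall the facts on weak IMCF that we need \cite[Sections 1--5]{HI}. On a complete $3$-manifold with conical ends, the flow $E_t$ exists from any smooth precompact open set, and hence from any least perimeter enclosure $E$ of it. If $E$ is connected, the sets $E_t$ are regular, outward minimizing and uniformly almost minimizing. Moreover $|\partial E_t|=e^t|\partial E|$, and for $0\le t_1<t_2$
\begin{align}\label{eq:Geroch}
\int_{\partial E_{t_2}}H^2\le\int_{\partial E_{t_1}}H^2+\int_{t_1}^{t_2}\left(4\pi\chi(\partial E_t)-\int_{\partial E_t}\left(\tfrac12H^2+R\right)\right)dt,
\end{align}
where $\chi(\partial E_t)$ is the Euler characteristic. By \eqref{eq:Geroch}, $\m_H(\partial E_t)$ is non-decreasing as long as $\partial E_t$ is connected and lies where $R\ge2\Lambda$.

\begin{proposition}\label{P:hull}
Every hull $E$ satisfies $\m_H(\partial E)\le\m(A_1)$.
\end{proposition}

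\begin{proof}
Suppose that a hull $E^0$ has $\m_H(\partial E^0)>m_\ast>\m(A_1)$. Let $\mathcal H$ be the family of hulls $E\supset E^0$ with $\m_H(\partial E)>m_\ast$. There are constants $A_\ast<A_1$ and $C$ such that all $E\in\mathcal H$ satisfy
\begin{align*}
|\partial E^0|\le|\partial E|\le A_\ast,\qquad\int_{\partial E}H^2\le C,\qquad\lambda(E)\le\frac{A_\ast}{2A_1}<\frac12 .
\end{align*}
The surfaces $\partial E$ are connected, so their diameters are uniformly bounded by the monotonicity formula \cite{Simon}. Each of them meets a fixed compact connected set containing $\operatorname{supp}\lambda$ and a point of $E^0$. Hence they all lie in one compact set.

Let $U_r(E)$ be the closed $r$-neighborhood of $E$. We claim that for some fixed $r>0$, every $E\in\mathcal H$ is contained in some $G\in\mathcal H$ with $G\not\subset U_{r/2}(E)$. Iterating the claim produces infinitely many $\frac r2$-separated points in a compact set, which is a contradiction.

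To prove the claim, approximate $E$ from outside by a smooth set, in $C^1$ and $W^{2,2}$, and replace $E$ by a minimizer for this set. By Lemma \ref{L:hull} the new set is $C^{1,1}$ and still lies in $\mathcal H$. The Heintze--Karcher inequality bounds the volume of $U_{3r}(E)\setminus E$ by $Cr\int_{\partial E}(1+H^2)$. So we can fix $r$, independent of $E$, with $\lambda(U_{3r}(E))\le\frac12$.

Choose a smooth open set between $U_{2r}(E)$ and $U_{3r}(E)$. Give it a complete metric with conical ends, which is at least the metric of $Y$ and equals it on $U_{2r}(E)$. If $E$ is unbounded, cap it off deep inside. In this manifold $E$ is a least perimeter enclosure of the smooth set above. Let $E_t$ be its weak IMCF.

Let $t_\ast$ be the supremum of the times up to which $E_t$ is a hull contained in $U_r(E)$. It is finite, since the area grows exponentially. By Lemma \ref{L:hull} and \eqref{eq:Geroch} we have $\m_H(\partial E_{t_\ast})>m_\ast$, and thus $|\partial E_{t_\ast}|<A_1$. Also $a(E_{t_\ast})\ge a(E_t)=e^t|\partial E|$ for $t<t_\ast$. Hence $E_{t_\ast}\in\mathcal H$ and $E_{t_\ast}\subset U_r(E)$. So there are times $t_i\downarrow t_\ast$ at which one of the following holds.
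\begin{enumerate}
\item[(a)] $E_{t_i}\not\subset U_r(E)$. In this case put $G_i=E_{t_i}$.
\item[(b)] $E_{t_i}\subset U_r(E)$ and $a(E_{t_i})<|\partial E_{t_i}|$. In this case let $G_i$ be a minimizer for $a(E_{t_i})$. Then $G_i\not\subset U_{2r}(E)$, because $E_{t_i}$ is outward minimizing in the modified metric.
\end{enumerate}
In both cases $G_i$ is connected and $\lambda(G_i)\le\frac12$, and its perimeter in $Y$ is at most $e^{t_i}|\partial E|$. By the density estimates, the volume of $G_i$ in $U_{3r}(E)\setminus U_{r/2}(E)$ is bounded away from zero. A subsequence therefore converges to a minimizer $G$ for $a(E_{t_\ast})$ with $G\not\subset U_{r/2}(E)$. By Lemma \ref{L:hull}, $G\in\mathcal H$.
\end{proof}

\subsection{Geometric applications}

\begin{proof}[Proof of Theorem \ref{T:Penrose}]
Write $\Sigma=\partial_+M$ and suppose that \eqref{eq:Penrose} fails. After decreasing $\Lambda$ slightly, we may assume that $\mu-|J|>\Lambda$, and that for some $\kappa<1$ the numbers $A_0=\kappa hA$ and $A_1=\kappa h|\Sigma|$ satisfy
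\begin{align}\label{eq:contra}
A_0+\sqrt{A_0A_1}+A_1>12\pi/\Lambda .
\end{align}
As $A_0\le A_1$, we have $A_1>4\pi/\Lambda$.

Theorem \ref{T:reduction} gives a metric $\tilde g\ge g$ with $R_{\tilde g}>2\Lambda$ and strictly mean convex boundary. An arbitrarily $C^0$-small change near $\partial M$ preserves $R_{\tilde g}>2\Lambda$ and makes the double smooth, see \cite[Theorem 5]{BMN} and \cite{BH}. After a slight rescaling we again have $\tilde g\ge g$. Repeated reflection produces a manifold $Y\supset M$, diffeomorphic to $S^3$ or $S^2\times\R$, with a $1$-Lipschitz folding map $Y\to(M,g)$.

Let $\Sigma\times[-\ell,\ell]$ be a thin collar of $\Sigma$ in $Y$, and let $\lambda$ be the normalized product of the $g$-area of $\Sigma$ with Lebesgue measure. The areas in this paragraph and the next are estimated up to a factor which tends to $1$ as $\ell\to0$, and which we absorb into $\kappa$. Let $E$ have finite perimeter and slices $S_t\subset\Sigma$, and put $w(x)=\min\{x,|\Sigma|-x\}$. For almost every $t$, consider the part of $\partial E$ on one side of $\Sigma\times\{t\}$. Folding it into $M$ and collapsing the collar gives a chain with boundary $\partial S_t$. So this part has area at least $h\,w(|S_t|)$. Choose $t_1,t_2$ with $|S_{t_1}|\le\lambda(E)|\Sigma|\le|S_{t_2}|$. Between these slices $\partial E$ has area at least $|S_{t_2}|-|S_{t_1}|$. As $w$ is $1$-Lipschitz and $h\le1$, the three contributions add up to at least $2h\,w(\lambda(E)|\Sigma|)$. This proves \eqref{eq:Cheeger}.

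Suppose that $M$ is an annulus, and let $Y_-$ be the half of $Y$ behind $\partial_-M$. If $E\supset Y_-$ and $\lambda(E)\le\frac12$, choose $t$ with $|S_t|\le\frac12|\Sigma|$. The inner part of $\partial E$, together with $S_t$, is homologous to $\partial_-M$. So $\partial E$ has area at least $(A-|S_t|)_++h|S_t|\ge hA$, and $a(Y_-)\ge A_0$.

A least area surface separating the boundary spheres of $(M,\tilde g)$ is connected, minimal and stable, so its area is at most $4\pi/\Lambda$ by the Gauss--Bonnet theorem. Since $\lambda(M)=\frac12$, we get $A_0\le a(Y_-)\le4\pi/\Lambda<A_1$. As $\partial Y_-$ is totally geodesic, Lemma \ref{L:hull} gives a hull with minimal boundary of area $a(Y_-)$. The function $\m$ increases on $[0,4\pi/\Lambda]$, so Proposition \ref{P:hull} yields $\m(A_0)\le\m(A_1)$. This contradicts \eqref{eq:contra}, because
\begin{align*}
\m(A_1)-\m(A_0)=\frac{\sqrt{A_1}-\sqrt{A_0}}{\sqrt{16\pi}}\left(1-\frac\Lambda{12\pi}\left(A_0+\sqrt{A_0A_1}+A_1\right)\right).
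\end{align*}

If $M$ is a ball, apply Lemma \ref{L:hull} to shrinking geodesic balls. The resulting hulls have $\m_H\to0$. Hence $\m(A_1)\ge0$, which again contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:existence}]
By Theorem \ref{T:Penrose}, condition (ii) or (iii) fails. So some domain has $\theta_+\le0$ or $\theta_-\le0$ on its boundary. The corresponding trapped region is then bounded by a smooth surface with $\theta_+=0$ or $\theta_-=0$ \cite{AM}. Optimality is the case $m=0$ of the next subsection.
\end{proof}

\subsection{Slices in Schwarzschild--de Sitter}\label{SS:SdS}

Let $u=1-\frac{2m}r-\frac\Lambda3r^2$ with $0<m<\frac1{3\sqrt\Lambda}$. Its positive zeros $r_b<r_c$ satisfy $r_b^2+r_br_c+r_c^2=3/\Lambda$, and
\begin{align*}
1-\frac{r^2}{r_c^2}-u=2m\left(\frac1r-\frac{r^2}{r_c^3}\right)>0\qquad\text{for }r<r_c .
\end{align*}
Consider a slice $g=g_{rr}dr^2+r^2g_{S^2}$, $r_b\le r\le r_c$, which starts on the future black hole horizon, is static near $r_c$, and has $(1-r^2/r_c^2)^{-1}\le g_{rr}\le u^{-1}$. It has $\mu-|J|=\Lambda$ and $A=4\pi r_b^2$. The coordinates define a $1$-Lipschitz map into the hemisphere of radius $r_c$ which is an isometry on $\partial_+M$.

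The hemisphere has $h=1$. Indeed, by spherical symmetrization we may take $S$ to be a cap inside one half of the equator. Then almost every great circle which meets $S$ does so once, and hence meets $\Gamma$. So $|\Gamma|\ge|S|$ by Crofton's formula.

Our slice therefore has $h=1$ and gives equality in \eqref{eq:Penrose}. The coordinate spheres between the horizons have $\theta_\pm>0$, so the domains $\{r\le r_1\}$ are exterior regions by the maximum principle. They approach equality as $r_1\uparrow r_c$. For $m=0$ the same holds for balls exhausting the hemisphere.

\section{PDE existence theory}\label{S:PDE}

Let $(M,g,k)$ be an exterior region with $3\le n\le7$, extended smoothly past its boundary, and fix $\varepsilon>0$. If $\partial_-M=\emptyset$, all statements about the inner boundary are to be ignored.

By (ii), the principal eigenvalue of the linearization of $\theta_+$ is non-negative on each component of $\partial_-M$ \cite{AMS}. Replace $k$ by $k+\frac\rho{n-1}g$, where $\rho$ is supported near $\partial_-M$, non-negative on $M$, vanishes on $\partial_-M$ with positive inward derivative, and has $\|\rho\|_{C^1}\le\varepsilon$. Then (i) and (ii) persist, (iii) holds with $\theta_-<-\varepsilon$ in place of $\theta_-<0$, and the eigenvalues become positive. The linearization now has a positive inverse. By the implicit function theorem, a neighborhood of $\partial_-M=\Sigma_0$ is foliated by hypersurfaces $\Sigma_s$ with $\theta_+=s$, where $s>0$ inside $M$.

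Fix a small $\delta\in(0,\varepsilon)$ and put $M_\delta=M\cup\{-\delta\le s\le0\}$. We write $F=\eta f$ and prescribe
\begin{align}\label{Dirichlet}
F=0\quad\text{on }\partial_+M,\qquad F=\delta\quad\text{on }\Sigma_{-\delta}.
\end{align}
On $\partial M_\delta$, the mean curvature $H$ refers to the outward normal $\nu$. Thus $\tr_\Sigma k+F=H$ on $\Sigma_{-\delta}$. Constants $C$ may depend on the data, $\varepsilon$ and $\delta$, but not on $p$. We write $\Pi$ for constants of the form $Cp^C$.

\begin{theorem}\label{T:PDE}
For large $p$, the problem \eqref{system}, \eqref{flux}, \eqref{Dirichlet} has a smooth solution on $M_\delta$. It satisfies $\langle X,\nu\rangle\ge(C\eta)^{-1}$ on $\Sigma_{-\delta}$, and
\begin{align*}
\tau>0,\qquad-3\varepsilon\le F\le\delta,\qquad\sup e^Z+\int_{M_\delta}\phi+\int_{\partial M_\delta}\phi\le\Pi .
\end{align*}
\end{theorem}

\subsection{The height estimate}

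We use the following theorem of L.~Andersson, J.~Metzger and M.~Eichmair \cite{AM,Eichmair}, see \cite[Theorem 3.3]{AEM}. Suppose that the boundary of a compact initial data set of dimension at most $7$ has two non-empty parts, with $\theta_+<0$ on the first for the inward normal and $\theta_+>0$ on the second for the outward normal. Then some closed embedded hypersurface in the interior has $\theta_+=0$ and bounds a domain together with the first part.

\begin{lemma}\label{L:height}
For large $p$ the following holds. Suppose that $\tau\ge0$, that \eqref{Dirichlet} holds, and that $B^{ij}(L_{ij}-k_{ij})\ge F$. Then $F\le\delta$, and $\partial_\nu F\ge C^{-1}$ on $\Sigma_{-\delta}$. If $B^{ij}(L_{ij}-k_{ij})=F$, then also $F\ge-3\varepsilon$.
\end{lemma}

\begin{proof}
At an interior maximum $F\le-\tr_gk$, so $F\le C$. At an interior local maximum of $F-b$, where $b$ is smooth and $\nabla b\neq0$, we have with $e=\nabla b/|\nabla b|$
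\begin{align}\label{eq:touch}
F\le|v|\div e-\tr_{e^\perp}k+\chi\left(|v|\frac{\nabla^2b(e,e)}{|\nabla b|}-k(e,e)\right),\qquad\max\{1-|v|,\chi\}\le\frac1{W^2}\le\frac{\eta^2}{|\nabla b|^2}.
\end{align}
Consider any sequence $F_j$ as in the lemma with $p_j\to\infty$, and let $\overline F(x)=\limsup_{j\to\infty,\,x'\to x}F_j(x')$.

\emph{Step 1.} Given $m>0$, the following holds for all small $r$. Let $\Omega\subset M_\delta$ be a smooth compact domain, and let $\Gamma$ be a union of components of $\partial\Omega$ at distance more than $2r$ from the others. Suppose that $\theta_+\ge-\frac m2$ on $\Gamma$ for the outward normal, and that $\limsup_j\sup_\Gamma F_j<m$. Then the last inequality also holds with $\Gamma$ replaced by $\Omega\cap\{\varrho\le r\}$, where $\varrho=\dist(\cdot,\Gamma)$.

To see this, choose $\gamma\in(0,\frac m4)$ with $F_j\le m-2\gamma$ on $\Gamma$ for large $j$. Let $b=m-\gamma+\psi(\varrho)$, where $\psi(0)=0$, $\psi'>0$, $\psi(r)<\gamma$ and $\psi(2r)>\sup_j\sup F_j$. If the conclusion fails, then for infinitely many $j$ the function $F_j-b$ has a positive maximum in $\Omega\cap\{0<\varrho<2r\}$. At this point $\varrho$ is touched from above by a smooth distance function $\tilde\varrho$ with $\Delta\tilde\varrho\le-H_\Gamma+Cr$, by the Riccati equation. Here $H_\Gamma$ is evaluated at a nearest point of $\Gamma$, and $C$ does not depend on $\Omega$. Now \eqref{eq:touch} gives $\frac34m\le F_j\le\frac m2+Cr+o(1)$, which is false for small $r$.

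\emph{Step 2.} We show that $\overline F\le0$ on $M$. Otherwise let $m=\max_M\overline F>0$ and $K=\{x\in M:\overline F(x)=m\}$. By Step 1, $K$ avoids $\partial_+M$. Take $r$ much smaller than $\dist(K,\partial_+M)$ and $\dist(M,\Sigma_{-\delta/2})$. Inside the $\frac r2$-neighborhood of $K$ choose a smooth neighborhood $U$ of $K$, and a compactly supported function $\vartheta\ge0$ such that $\partial U$ has $\theta_+<0$ with respect to $k-\vartheta g$. The existence theorem gives a domain $\Omega\supset U\cup\{s\le-\frac\delta2\}$ whose outer boundary $\Gamma$ has $\theta_+=(n-1)\vartheta\ge0$ with respect to $k$. Comparison with the leaves $\Sigma_s$, $s<0$, shows that $\Gamma\subset M$, so $\overline F<m$ on $\Gamma$. By Step 1, $\dist(K,\Gamma)\ge r$. Thus $\Gamma\ne\partial_-M$ is enclosing and has $\theta_+=0$, contradicting (ii).

\emph{Step 3.} By Step 2, $F\le\frac\delta2$ on $M$ for large $p$. On the collar put $z=s+\delta\in[0,\delta]$ and
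\begin{align*}
b=\delta-\frac18\int_0^z\left(2-e^{-t/\eta}\right)dt .
\end{align*}
Then $F\le b$ at $z=0$ and $z=\delta$, and $b+s\ge\frac34z$. At a positive maximum of $F-b$, inequality \eqref{eq:touch} and $\theta_+(\Sigma_s)=s$ give
\begin{align*}
\tfrac34z<CW^{-2}-\chi|v||\nabla s|\,|b''|/|b'| .
\end{align*}
For $z\ge\eta$ this is impossible, since $W^{-2}\le C\eta^2$. For $z\le\eta$ the right side is at most $W^{-2}(C-(Cp\eta)^{-1})<0$. Hence $F\le b$, which proves the first assertion.

\emph{Step 4.} If the last assertion fails, we argue in the same way with $(-F_j,-k)$. Let $m\ge3\varepsilon$ be the maximum over $M_\delta$ of the upper limit of $-F_j$, and let $K$ be the set where it is attained. All of $\partial M_\delta$ has $\theta_-\ge0$ for the normal $\nu$, so $K$ avoids $\partial M_\delta$ by Step 1. Apply the existence theorem to $-k+(\frac m{2(n-1)}-\vartheta)g$ between $\partial U$ and $\partial M_\delta$. By Step 1, the resulting domain $\Omega\supset K$ has $\theta_-=-\frac m2<-\varepsilon$ on its boundary. The leaves $\Sigma_s$, $s\le0$, have $\theta_-=-s\ge0$ for the normal $-\nabla s/|\nabla s|$. By comparison, $\Omega$ lies in the interior of $M$, contradicting (iii).
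\end{proof}

\subsection{A priori estimates}

We deform the problem in three stages.
\begin{enumerate}
\item[(I)] Let $\varsigma$ be a defining function of $\partial M_\delta$, positive inside. Replace $k$ by $k+t(d\varsigma^2+\varsigma g)$, and increase $t$ from $0$ until this tensor has non-negative trace.
\item[(II)] Deform the resulting tensor linearly to a trace-free tensor, whose tangential trace is unchanged on $\partial_+M$ and equals $H$ on $\Sigma_{-\delta}$. At the same time decrease the boundary value of $F$ on $\Sigma_{-\delta}$ linearly to $0$.
\item[(III)] Multiply the right side of \eqref{flux} by a factor decreasing from $1$ to $0$.
\end{enumerate}
In this subsection $p$ is large, $k$ denotes the current tensor, and $(f,\tau)$ is a smooth solution of one of these problems with $\tau\ge0$. By the maximum principle $|F|\le C$, and $f=0$ in stage (III).

In all stages $F$ attains its maximum on $\Sigma_{-\delta}$. This follows from Lemma \ref{L:height} in stage (I), and from $\tr_gk\ge0$ afterwards. The relation $\tr_\Sigma k+F=H$ on $\Sigma_{-\delta}$ is also preserved. Hence the quantity $Q$ in \eqref{eq:boundary} satisfies
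\begin{align}\label{eq:Q}
Q=\frac H{W+|X|}\quad\text{on }\Sigma_{-\delta},\qquad Q\ge\sqrt{\theta_+\theta_-}\quad\text{on }\partial_+M .
\end{align}

\begin{lemma}\label{L:floor}
We have $\tau>0$.
\end{lemma}

\begin{proof}
In stage (III) we have $\Delta\phi=(\phi^2+p^{-2}|\nabla\phi|^2)^{1/2}-p\eta^{-2}$ and $\partial_\nu\phi\ge0$. So $\phi\ge p\eta^{-2}$ by the maximum principle and Hopf's lemma.

In the other stages consider a minimum point of $\tau$. If it lies on the boundary, then $\partial_\nu\tau\le0$, and \eqref{flux}, \eqref{eq:boundary}, \eqref{eq:Q} give $\eta^{-2}/\phi\le2|H|$. Thus $\phi>1$.

If it is interior, then $\nabla\phi=0$ and $\nabla^2\phi\ge0$ there. The Gauss equation for the graph of $f$ in $g+\phi^2dt^2$ reads, at this point,
\begin{align*}
R_{\bar g}=R-2\Ric(v,v)-2|v|^2\phi^{-1}\tr_{e^\perp}\nabla^2\phi+(\tr_{\bar g}L)^2-|L|_{\bar g}^2 .
\end{align*}
Put $l=L(e,e)$. By the first equation, $\tr_{e^\perp}L=b-\chi l$ with $|b|\le C$. Since $c\chi\le\frac12W^{-2}$,
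\begin{align*}
\tfrac12\left((\tr_{\bar g}L)^2-|L|_{\bar g}^2\right)\le c(b-\chi l)^2+W^{-2}(b-\chi l)l\le C+W^{-2}\left(C|l|-\tfrac12\chi l^2\right)\le Cp .
\end{align*}
As $\Delta_{\bar g}\tau\ge0$, the left side of \eqref{eq:R lower} is at most $Cp$. On the other hand, $\frac\eta2|X|^2+\eta^{-2}\ge\eta^{-1/2}W=p^4W$. So $p^4/\phi\le Cp$, and again $\phi>1$.
\end{proof}

\begin{lemma}\label{L:Sobolev}
Let $\kappa=\frac n{n-1}$. Every smooth $\zeta\ge0$ satisfies
\begin{align*}
\int_{\partial M_\delta}\phi\zeta+\left(\int_{M_\delta}N\phi^{\frac1{n-1}}\zeta^\kappa\right)^{1/\kappa}\le Cp^2\int_{M_\delta}N\left(\D\zeta+|\nabla\zeta|_B\right).
\end{align*}
\end{lemma}

\begin{proof}
The smooth tensor $\mathcal T=\phi\left(Wg-\frac{X\otimes X}{1+W}\right)$ has eigenvalue $N$ on $e^\perp$ and eigenvalue $\phi$ on $e$. Where $X\ne0$, we have $\nabla_ee=L(e,\cdot)^\perp/|v|$ and $\div e=\tr_{e^\perp}L/|v|$, so
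\begin{align*}
\div\mathcal T=p\,\mathcal T\nabla\tau+\phi\nabla^\perp W-\phi\frac{W-1}{|v|}\left(L(e,\cdot)^\perp+(\tr_{e^\perp}L)\,e\right).
\end{align*}
Where $X=0$ only the first term appears. Note that $(W-1)/|v|\le W$, and that $|\mathcal T\xi|\le\sqrt{1+p}\,N|\xi|_B$ for every covector $\xi$. Together with \eqref{eq:dZ}, this gives
\begin{align*}
|\div(\zeta\mathcal T)|+|\zeta\mathcal T|\le Cp^2N(\D\zeta+|\nabla\zeta|_B).
\end{align*}
On the boundary $\mathcal T\nu=\phi\nu$. The divergence theorem, applied to $\zeta\mathcal T$ contracted with an extension of $\nu$, bounds the boundary integral.

For the other term we use D.~Serre's inequality \cite{Serre}. It states that a compactly supported field $S$ of positive semi-definite symmetric matrices on $\R^n$ satisfies $\int(\det S)^{\frac1{n-1}}\le C_n\|\div S\|^\kappa$, where the norm is the total mass. We apply it in charts to $\zeta\mathcal T$, multiplied by a partition of unity and extended by zero. The jump at the boundary contributes the integral just estimated, and $\det\mathcal T=N^{n-1}\phi$.
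\end{proof}

\begin{lemma}\label{L:ceiling}
We have $\sup e^Z+\int_{M_\delta}\phi+\int_{\partial M_\delta}\phi\le\Pi$.
\end{lemma}

\begin{proof}
Test the second equation with $\zeta=e^{\beta Z}$, $\beta\ge0$. Since $\langle V,\nabla Z\rangle\ge\frac12|\nabla Z|_B^2-C$ and $N\ge1$,
\begin{align*}
\int\zeta\left(\tfrac1pN\D+\tfrac\eta2|X|^2+\tfrac\beta2N|\nabla Z|_B^2\right)\le(\eta^{-2}+C\beta)\int N\zeta+\int_{\partial M_\delta}\zeta\left(\eta^{-2}+\sqrt\eta\,\phi\right).
\end{align*}
Lemma \ref{L:Sobolev} gives $\sqrt\eta\int_{\partial M_\delta}\phi\zeta\le Cp^{-2}\int N\zeta(\D+\beta|\nabla Z|_B)$. The ordinary trace inequality and $|\nabla Z|\le\sqrt{1+p}\,N|\nabla Z|_B$ give $\int_{\partial M_\delta}\zeta\le\Pi\int N\zeta(1+\beta|\nabla Z|_B)$. Absorbing terms, we find
\begin{align}\label{eq:energy}
\int\zeta\left(\tfrac1{2p}N\D+\tfrac\beta4N|\nabla Z|_B^2\right)\le\Pi(1+\beta)\int N\zeta .
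\end{align}
For $\beta=0$ we integrate the constant terms $\eta^{-2}$ directly, and obtain $\int(N\D+W^2)\le\Pi$. Lemma \ref{L:Sobolev} with $\zeta=1$ then bounds $\int_{\partial M_\delta}\phi$ and $\int N\phi^{\frac1{n-1}}$ by $\Pi$.

Let $I(\beta)=\int Ne^{\beta Z}$ and $\beta_0=\frac1{2n}$. Since $e^Z\le\phi^2\cdot\frac W\phi\le\max\{\phi^{\frac1{n-1}},\frac W\phi\}^{2n}$, we have
\begin{align*}
I(\beta_0)\le\int\left(N\phi^{\frac1{n-1}}+W^2\right)\le\Pi .
\end{align*}
By \eqref{eq:energy} and Lemma \ref{L:Sobolev}, $I(\kappa\beta)^{1/\kappa}\le\Pi(1+\beta)I(\beta)$. Iterating along $\beta=\kappa^j\beta_0$ gives $\sup e^{\beta_0Z}\le\Pi\,I(\beta_0)$.
\end{proof}

For fixed $\nabla f$, the map $\tau\mapsto Z$ has derivative $\omega\ge1$. So $\tau$ is a smooth function of $(Z,\nabla f)$, and from now on we regard $(f,Z)$ as the unknowns.

\begin{lemma}\label{L:regularity}
For fixed large $p$ and $\alpha\in(0,1)$, the solutions $(f,Z)$ are bounded in $C^{2,\alpha}\times C^{1,\alpha}$.
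\end{lemma}

\begin{proof}
By Lemma \ref{L:ceiling}, the quantities $Z$, $\tau$, $W$ and $|\nabla f|$ are bounded, so both equations are uniformly elliptic. Suppose first that $\Theta=\max(|\nabla Z|+|\nabla^2f|)$ is bounded. Then the first equation has Lipschitz coefficients, and Schauder estimates bound $f$ in $C^{2,\alpha}$. The second has Lipschitz leading coefficients, a bounded right side and Lipschitz Neumann data, so $W^{2,q}$ estimates bound $Z$ in $C^{1,\alpha}$.

Now suppose that $\Theta\to\infty$ along a sequence, and let $x_0$ be a point where it is attained. Replace $g$ by $\Theta^2g$ and $f$ by $\Theta(f-f(x_0))$. The estimates above hold locally and uniformly. As $\D$ is at most a constant times $\Theta$, all lower order terms tend to zero. A subsequence converges locally in $C^2\times C^1$ to a solution of
\begin{align*}
B^{ij}\partial_i\partial_jf=0,\qquad\div(NB\,dZ)=0
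\end{align*}
on $\R^n$, or on a half-space with $f$ constant and $\partial_\nu Z=0$ on the boundary. In the second case we subtract the constant and extend $f$ oddly and $Z$ evenly. The functions $Z$ and $\nabla f$ are bounded, and $|\nabla Z|+|\nabla^2f|=1$ at one point.

By the De Giorgi--Nash--Moser Liouville theorem, $Z$ is constant. Then $B$ is a smooth function of $\nabla f$ alone. The interior H\"older gradient estimate \cite[Theorem 13.6]{GT}, applied to $f(tx)/t$ as $t\to\infty$, shows that $\nabla f$ is constant. This is a contradiction.
\end{proof}

\subsection{Existence and the final conformal change}

\begin{proof}[Proof of Theorem \ref{T:PDE}]
Given $(f,Z)\in C^{2,\alpha}\times C^{1,\alpha}$, compute all coefficients from $(f,Z)$ and solve the linear equations
\begin{align*}
\tfrac\phi WB^{ij}\nabla_{ij}f'-\eta f'&=B^{ij}k_{ij},\\
\div\left(NB(dZ'-k(v,\cdot))\right)-Z'&=\tfrac1pN\D+\tfrac\eta2|X|^2-\eta^{-2}-Z,
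\end{align*}
with the Dirichlet and conormal conditions of the current stage. The solution lies in $C^{3,\alpha}\times C^{2,\alpha}$. Hence $(f,Z)\mapsto(f',Z')$ is a compact homotopy, and its fixed points are smooth solutions. Consider the open set $\{\tau>0\}$, intersected with a large ball. By Lemmas \ref{L:floor} and \ref{L:regularity} there are no fixed points on its boundary, so the Leray--Schauder degree is constant.

At the end of stage (III), the only solution is $f=0$, $\phi=p\eta^{-2}$, by the maximum principle. The first linearized equation there is $\phi\Delta\dot f=\eta\dot f$ with zero Dirichlet data, so $\dot f=0$. The second then becomes $\Delta\dot Z=\dot Z$ with zero Neumann data, so $\dot Z=0$. The degree is therefore $\pm1$, and the original problem has a solution. The estimates follow from Lemmas \ref{L:height} and \ref{L:ceiling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reduction}]
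Take the solution from Theorem \ref{T:PDE}, and let $C_0$ denote constants depending only on the original data. We have $g\le\hat g\le\Pi g$. For large $p$, \eqref{eq:R lower} gives
\begin{align*}
e^{\frac{2\tau}{n-1}}R_{\hat g}\ge2(\mu-|J|)-C_0\varepsilon .
\end{align*}
By \eqref{flux} and \eqref{eq:boundary}, $e^{\frac\tau{n-1}}H_{\hat g}\ge Q+\sqrt\eta$. By \eqref{eq:Q}, this exceeds $\sqrt{\theta_+\theta_-}$ on $\partial_+M$, and is at least $\sqrt\eta-C\eta>0$ on $\Sigma_{-\delta}$. So $\partial M_\delta$ is strictly mean convex, and where $\tau\le2\varepsilon$ the required bounds hold with error $C_0\varepsilon$.

Let $\xi$ be a smooth function with values in $[0,1]$, equal to $0$ where $\tau\le\varepsilon$ and to $1$ where $\tau\ge2\varepsilon$. For a constant $C_1$, solve
\begin{align*}
-\Delta_{\hat g}\psi+\psi=C_1\xi\quad\text{in }M_\delta,\qquad\partial_{\hat\nu}\psi=C_1\xi\quad\text{on }\partial M_\delta .
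\end{align*}
Then $\psi\ge0$. For $t\ge0$, the function $w=(\psi-t)_+$ satisfies $\|w\|^2_{H^1(g)}\le\Pi\left(\int_{M_\delta}\xi w+\int_{\partial M_\delta}\xi w\right)$. Stampacchia's iteration and $\xi\le e^{-p\varepsilon}\phi$ therefore give
\begin{align*}
\sup\psi\le\Pi\left(\|\xi\|_{L^n(M_\delta)}+\|\xi\|_{L^n(\partial M_\delta)}\right)\le\Pi e^{-p\varepsilon/n},
\end{align*}
which tends to zero as $p\to\infty$. The metric $\tilde g=(1+\psi)^{\frac4{n-2}}\hat g\ge g$ satisfies
\begin{align*}
(1+\psi)^{\frac{n+2}{n-2}}R_{\tilde g}&=(1+\psi)R_{\hat g}+\tfrac{4(n-1)}{n-2}(C_1\xi-\psi),\\
(1+\psi)^{\frac n{n-2}}H_{\tilde g}&=(1+\psi)H_{\hat g}+\tfrac{2(n-1)}{n-2}C_1\xi .
\end{align*}
Since $R_{\hat g}\ge-C_0$ and $H_{\hat g}>0$, we can choose $C_1$ independently of $p$ so that the required bounds hold where $\xi=1$. For large $p$ they hold on all of $M_\delta$ with error $C_0\varepsilon$.

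Finally, pull $\tilde g$ back by a diffeomorphism $M\to M_\delta$ which is the identity near $\partial_+M$. If $\delta$ was chosen small enough, this map is $\varepsilon$-close to the inclusion in $C^1$, and multiplying the metric by $1+C_0\varepsilon$ restores $\tilde g\ge g$. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} V. Agostiniani, S. Borghini and L. Mazzieri, \textit{Mass-type invariants in the presence of a cosmological constant}, arXiv:2603.01543 (2026).

\bibitem{AEM} L. Andersson, M. Eichmair and J. Metzger, \textit{Jang's equation and its applications to marginally trapped surfaces}, Contemp. Math. 554 (2011), 13--45.

\bibitem{AMS} L. Andersson, M. Mars and W. Simon, \textit{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. 12 (2008), 853--888.

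\bibitem{AM} L. Andersson and J. Metzger, \textit{The area of horizons and the trapped region}, Comm. Math. Phys. 290 (2009), 941--972.

\bibitem{BH} C. B\"ar and B. Hanke, \textit{Boundary conditions for scalar curvature}, Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023.

\bibitem{BenDov} I. Ben-Dov, \textit{The Penrose inequality and apparent horizons}, Phys. Rev. D 70 (2004), 124031.

\bibitem{BM} S. Borghini and L. Mazzieri, \textit{On the mass of static metrics with positive cosmological constant II}, arXiv:1711.07024.

\bibitem{BGH} W. Boucher, G. Gibbons and G. Horowitz, \textit{Uniqueness theorem for anti-de Sitter spacetime}, Phys. Rev. D 30 (1984), 2447--2451.

\bibitem{Bray} H. Bray, \textit{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. 59 (2001), 177--267.

\bibitem{BDKS} H. Bray, T. Dolmen, M. Khuri and D. Schmidt, \textit{Proof of the Penrose conjecture for maximally parameterized initial data sets}, arXiv:2610.20559 (2026).

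\bibitem{BK} H. Bray and M. Khuri, \textit{P.D.E.'s which imply the Penrose conjecture}, Asian J. Math. 15 (2011), 557--610.

\bibitem{BMN} S. Brendle, F. Marques and A. Neves, \textit{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011), 175--197.

\bibitem{Eichmair} M. Eichmair, \textit{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009), 551--583.

\bibitem{EichmairIso} M. Eichmair, \textit{The size of isoperimetric surfaces in 3-manifolds and a rigidity result for the upper hemisphere}, Proc. Amer. Math. Soc. 137 (2009), 2733--2740.

\bibitem{Escobar} J. Escobar, \textit{An isoperimetric inequality and the first Steklov eigenvalue}, J. Funct. Anal. 165 (1999), 101--116.

\bibitem{GT} D. Gilbarg and N. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Hirsch} S. Hirsch, \textit{Hawking mass monotonicity for initial data sets}, arXiv:2210.12237 (2022).

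\bibitem{HI} G. Huisken and T. Ilmanen, \textit{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.

\bibitem{MKNI} K. Maeda, T. Koike, M. Narita and A. Ishibashi, \textit{Upper bound for entropy in asymptotically de Sitter space-time}, Phys. Rev. D 57 (1998), 3503--3508.

\bibitem{MN} F. Marques and A. Neves, \textit{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. 161 (2012), 2725--2752.

\bibitem{OAI1} OpenAI, \textit{The spacetime Penrose inequality and enclosing area}, preprint, 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, \textit{Boundary graph deformations for the spacetime Penrose inequality}, preprint, 2026, github.com/openai/math.

\bibitem{OAI3} OpenAI, \textit{The nonmaximal anti-de Sitter Penrose inequality and original-data rigidity}, preprint, 2026, github.com/openai/math.

\bibitem{SY81} R. Schoen and S.-T. Yau, \textit{Proof of the positive mass theorem II}, Comm. Math. Phys. 79 (1981), 231--260.

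\bibitem{SY83} R. Schoen and S.-T. Yau, \textit{The existence of a black hole due to condensation of matter}, Comm. Math. Phys. 90 (1983), 575--579.

\bibitem{Serre} D. Serre, \textit{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{Simon} L. Simon, \textit{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993), 281--326.

\end{thebibliography}
\end{document}
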